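\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the Marchenko Pastur type theorem for independent MRW processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Allez, Rhodes and Vargas determined the limiting spectral distribution of the empirical covariance matrix of many independent lognormal Multifractal Random Walks, for an intermittency parameter $\gamma^2<1/3$. We give a short proof of their theorem. The random matrix argument uses only two properties of the time change: it has no atoms, and its mean is the Lebesgue measure. It therefore covers the whole range $\gamma^2<2$, as they conjectured. The convergence is almost sure along the full sequence.
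\end{abstract}

\tableofcontents

\section{Introduction}

The theorem of Marchenko and Pastur \cite{MP} describes the eigenvalues of a large covariance matrix estimated from pure noise. In finance it serves as a benchmark: the eigenvalues that it does not explain are candidates for true correlations between assets. This benchmark corresponds to Brownian prices, and one would like to know what replaces it when the volatility is random and has long memory.

Consider $N$ independent prices, each a Brownian motion run with its own random clock, and observe them at the times $j/T$. Their returns form the $N\times T$ matrix
\begin{equation}\label{entries}
X_N(ij)=B^i\big(M^i[0,\tfrac jT]\big)-B^i\big(M^i[0,\tfrac{j-1}T]\big),
\end{equation}
where the $B^i$ are standard Brownian motions, the $M^i$ are copies of a random measure $M$, and all of these are independent. The empirical covariance matrix is $R_N=X_NX_N^t$. When $M$ is a multifractal random measure (MRM), the prices are the Multifractal Random Walks (MRW) of \cite{BM}.

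For the lognormal MRM with intermittency $\gamma^2<1/3$, Allez, Rhodes and Vargas \cite{ARV} proved that the spectral measure of $R_N$ converges when $N/T\to q$, and they characterized the limit by a system of two equations. They conjectured that the result holds for all $\gamma^2<2$. Theirs is the only earlier proof that we know of. It obtains the second equation from two nested Schur expansions, removing a column and then a row. The errors are controlled with multifractal moment estimates, a bound on the largest return and a regularization of $M$. The limit is then identified by extraction of subsequences and analytic continuation.

The proof given here needs none of these steps. It rests on three observations.
\begin{itemize}
\item It is enough to remove one row. The identity that defines the resolvent, tested against a diagonal matrix, is already an integrated form of the second equation.
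\item The random errors are controlled by the single quantity $\E[(\sum_jM(I_j)^2)^{1/2}]$, where the $I_j$ are the observation intervals. It tends to $0$ because $M$ has no atoms.
\item The limiting equation is a contraction in the hyperbolic sense for every non-real value of the spectral parameter. This yields existence, uniqueness and stability together.
\end{itemize}
The multifractal structure plays no role until the end, where a change of measure makes the equation explicit.

Let us say where the tools come from. The limiting equations, the linearization of $R_N$ and the use of a Girsanov transform are those of \cite{ARV}; the underlying size-biased measure goes back to Kahane and Peyri\`ere \cite{KP}. Removing one sample vector is classical \cite{MP,BZ}, and our model for this step is Yaskov's short proof of the Marchenko Pastur theorem \cite{Y}. There the quadratic forms in a sample vector concentrate around constants, whereas here they remain random in the limit. The case of a random scalar factor is treated in \cite{EK,Xie}. Given the $M^i$, the matrix $X_N$ has a variance profile, as in \cite{HLN} (see \cite{Lo} for recent general bounds), but this profile is unbounded and does not converge to a function. The Efron--Stein inequality was applied to resolvents of covariance matrices in \cite{EKK}, and the bounded differences inequality to spectral measures in \cite{GL}. Hyperbolic contraction is a known method for self-consistent equations; see \cite{HRS,AEK} and, for the semi-metric used below, \cite{LC,Ch}. No lemma of \cite{ARV} and no random matrix limit theorem is used in what follows.

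Section \ref{sec:back} recalls the construction of MRM and fixes the notations. The results are stated in Section \ref{sec:main} and proved in Section \ref{sec:proofs}. The appendix contains the change of measure.

\section{Background and notations}\label{sec:back}

\subsection{The construction of MRM}\label{sec:MRM}

We follow \cite{BM}. Let
\[
\varphi(p)=iap-\frac{\gamma^2}2p^2+\int(e^{ipw}-1)\,\nu(dw),\qquad \int\min(1,|w|)\,\nu(dw)<\infty,
\]
be the exponent of an infinitely divisible law. Put $\psi(p)=\varphi(-ip)$ and $\zeta(p)=p-\psi(p)$, and assume that $\psi(1)=0$. Let $\mu$ be an independently scattered random measure on $\R\times(0,\infty)$ with $\E[e^{ip\mu(B)}]=e^{\varphi(p)\theta(B)}$, where $\theta(ds,dy)=y^{-2}ds\,dy$. Fix an integral scale $\tau>0$ and define, for $\epsilon\ge0$, the cones
\[
A_\epsilon(t)=\{(s,y):\ y\ge\epsilon,\ |s-t|\le\tfrac12\min(y,\tau)\}.
\]
With the convention $(\cdot)_+=\max(\cdot,1)$ of \cite{ARV}, a direct integration gives, for $0<\epsilon\le|t-x|$,
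\begin{equation}\label{cones}
A_\epsilon(t)\cap A_0(x)=A_0(t)\cap A_0(x),\qquad e^{\theta(A_0(t)\cap A_0(x))}=\Big(\frac{\tau}{|t-x|}\Big)_+ .
\end{equation}
For $\epsilon>0$, set $\omega_\epsilon(t)=\mu(A_\epsilon(t))$ and $M_\epsilon(dt)=e^{\omega_\epsilon(t)}dt$. These measures form a martingale as $\epsilon$ decreases. We use the following basic facts about its limit.

\begin{theorem}[{\cite[Theorems 1--4]{BM}}]\label{BM}
Suppose that $\zeta(p)>1$ for some $p>1$. As $\epsilon\to0$, $M_\epsilon$ almost surely converges vaguely to a stationary Radon measure $M$. It satisfies $\E[M[0,t]]=t$ and, for some finite $C$ and all $t\le\tau$, $\E[M[0,t]^p]=Ct^{\zeta(p)}$.
\end{theorem}

The lognormal MRM is the case $\nu=0$. Then $\zeta(p)-1=(p-1)(1-\gamma^2p/2)$, so the hypothesis of Theorem \ref{BM} means $\gamma^2<2$.

\subsection{Notations}

Throughout, $T=T(N)$ and $N/T\to q\in(0,\infty)$. We write $\mu_A$ for the empirical spectral measure of a symmetric matrix $A$, and $M(f)=\int_0^1f\,dM$. For $z\in\C\setminus\R$, let
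\[
B_N=\begin{pmatrix}0&X_N^t\\X_N&0\end{pmatrix},\qquad G_N(z)=(z-B_N)^{-1},
\]
and for a function $f$ on $[0,1]$ let
\[
L^{1,z}_N(f)=\frac1T\sum_{j=1}^Tf\Big(\frac jT\Big)G_N(z)_{jj},\qquad
L^{2,z}_N(f)=\frac1N\sum_{i=1}^Nf\Big(\frac iN\Big)G_N(z)_{T+i,T+i}.
\]
The intervals $I_j=(\frac{j-1}T,\frac jT]$, with $0$ added to $I_1$, partition $[0,1]$. A \emph{step function} is a complex function which is constant on each $I_j$; we denote its value there by $f_j$. The operator $\Pi_T$ replaces a function by its average on each $I_j$, and $\Pi_\infty$ is the identity. Finally, $\|\cdot\|_1$ is the norm of $L^1([0,1],dx)$, $|\cdot|$ is the Euclidean norm and $\|\cdot\|$ is the operator norm.

\section{Main results}\label{sec:main}

\subsection{Lognormal multifractal random walk}

In this subsection $M$ is the lognormal MRM and $\gamma^2<2$. The next three statements contain Theorems 3.2, 3.3 and 3.4 of \cite{ARV}, where $\gamma^2<1/3$ and $q\le1$, and they establish the extension to $\gamma^2<2$ proposed in Conjecture 3.5 there.

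\begin{theorem}\label{th:spec}
There is a probability measure $\upsilon$ on $\R$ such that, almost surely, the weak convergences
\[
\mu_{B_N}\to\frac{2q}{1+q}\upsilon+\frac{1-q}{1+q}\delta_0,\qquad \mu_{R_N}\to\upsilon\circ(x^2)^{-1}
\]
hold as $N\to\infty$, where $\upsilon\circ(x^2)^{-1}$ is the image of $\upsilon$ under $x\mapsto x^2$. The mean measures $\E[\mu_{B_N}]$ and $\E[\mu_{R_N}]$ have the same limits.
\end{theorem}

\begin{theorem}\label{th:L}
For every $z\in\C\setminus\R$ there are a number $\mu^2_z$ and a bounded Borel function $K_z$ on $[0,1]$ with the following properties.

i) For every continuous $f$,
\[
\E[L^{1,z}_N(f)]\to\int_0^1f(x)K_z(x)\,dx,\qquad \E[L^{2,z}_N(f)]\to\mu_z^2\int_0^1f(x)\,dx.
\]

ii) $\int_0^1K_z(x)\,dx=q\mu_z^2+(1-q)/z$.

iii) $\mu^2_z=\int_\R(z-x)^{-1}\upsilon(dx)$.
\end{theorem}

\begin{theorem}\label{th:system}
For every $z\in\C\setminus\R$, the pair $(\mu_z^2,K_z)$ is the unique solution, with $K_z$ bounded and $\Im z\,\Im K_z\le0$, of
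\begin{align}
\mu_z^2&=\E\Big[\Big(z-\int_0^1K_z(t)\,M(dt)\Big)^{-1}\Big],\label{eq1}\\
K_z(x)&=\bigg(z-q\,\E\Big[\Big(z-\int_0^1\Big(\frac{\tau}{|t-x|}\Big)_+^{\gamma^2}K_z(t)\,M(dt)\Big)^{-1}\Big]\bigg)^{-1},\quad x\in[0,1].\label{eq2}
\end{align}
\end{theorem}

For each $x$, the integral in \eqref{eq2} is almost surely absolutely convergent, by Proposition \ref{prop:root} below. The sign condition is implicit in the uniqueness argument of \cite{ARV}, and it cannot be omitted: for $\gamma=0$, both roots of $zK^2-(z^2+1-q)K+z=0$ are constant solutions of \eqref{eq2}. The proof also shows that Picard iteration of \eqref{eq2} converges geometrically for every non-real $z$. This explains a numerical observation made in \cite[Section 4]{ARV}.

\subsection{General multifractal random walk}

The natural setting for our argument is the following.

\begin{assumption}\label{ass}
The random measure $M$ on $[0,1]$ almost surely has no atoms, and $\E[M(dt)]=dt$.
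\end{assumption}

Disintegrating the probability measure $M(dx)\P(dM)$ with respect to $x$ gives the \emph{rooted measures} (or Palm measures) $M^{[x]}$. They are finite random measures on $[0,1]$, whose laws depend measurably on $x$, such that
\begin{equation}\label{palm}
\E\big[Y(M)\,M(f)\big]=\int_0^1f(x)\,\E\big[Y(M^{[x]})\big]\,dx
\end{equation}
for all bounded measurable $Y$ and $f$. We fix one such family.

\begin{theorem}\label{th:general}
Under Assumption \ref{ass}, Theorems \ref{th:spec}, \ref{th:L} and \ref{th:system} hold, with \eqref{eq2} replaced by
\begin{equation}\label{eq2gen}
K_z(x)=\Big(z-q\,\E\big[(z-M^{[x]}(K_z))^{-1}\big]\Big)^{-1}.
\end{equation}
\end{theorem}

For an MRM the rooted measures are explicit. Let $\mu^{[x]}$ be defined like $\mu$, but with the exponent $\varphi(p-i)$ in place of $\varphi(p)$ inside the cone $A_0(x)$. This is the exponent of the original law weighted by the exponential function. Put $M^{[x]}_\epsilon(dt)=e^{\mu^{[x]}(A_\epsilon(t))}dt$.

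\begin{proposition}\label{prop:root}
Let $M$ be an MRM with $\zeta(p)>1$ for some $p>1$.

i) Assumption \ref{ass} holds. For every $x$, the measures $M^{[x]}_{1/n}$ almost surely converge vaguely to a Radon measure $M^{[x]}$ without atoms, and these limits, restricted to $[0,1]$, satisfy \eqref{palm}.

ii) In the lognormal case, $M^{[x]}$ has the law of $(\tau/|t-x|)_+^{\gamma^2}M(dt)$.
\end{proposition}

The three theorems of the previous subsection follow from Theorem \ref{th:general} and Proposition \ref{prop:root}. So does their analogue for a general MRM, without the additional conditions on $\zeta$ in \cite[Assumption 3.6]{ARV}. At the end of the appendix we recover the form of the equation given in \cite[Theorem 3.7]{ARV}.

\subsection{Lognormal random walk}\label{sec:LRW}

Let $W$ be a stationary Gaussian process with continuous covariance $k$ and mean $-k(0)$. The measure $M(dt)=e^{2W(t)}dt$ satisfies Assumption \ref{ass}, and the Cameron--Martin formula gives $M^{[x]}(dt)=e^{4k(t-x)}e^{2W(t)}dt$. Theorem \ref{th:general} then yields the system of \cite[Theorem 3.9]{ARV}. The same limit is obtained if the conditional variances $M(I_j)$ of the returns are replaced by $e^{2W(j/T)}/T$; see the end of Section \ref{sec:end}.

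\section{Proofs of the main results}\label{sec:proofs}

We prove Theorem \ref{th:general}. By complex conjugation we may suppose that $\eta=\Im z>0$, and we drop $z$ from the notations. If $\Im a\le0$ and $\Im b\le0$, then
\begin{equation}\label{lip}
\Im\frac1{z-a}<0,\qquad\Big|\frac1{z-a}\Big|\le\frac1\eta,\qquad\Big|\frac1{z-a}-\frac1{z-b}\Big|\le\frac{|a-b|}{\eta^2}.
\end{equation}
Let $\D$ be the set of bounded Borel functions on $[0,1]$ with $\Im f\le0$. For $f\in\D$ and $T\le\infty$, define
\[
\Gamma(f)=\frac1{z-M(f)},\qquad \Psi f(x)=\E\Big[\frac1{z-M^{[x]}(f)}\Big],\qquad \Phi_Tf=\frac1{z-q\,\Pi_T\Psi f}.
\]
By \eqref{lip}, $\Psi f$ and $\Phi_Tf$ belong to $\D$ and are bounded by $1/\eta$. Equation \eqref{eq2gen} reads $K=\Phi_\infty K$.

We take $M=M^1$ and write $m=(M(I_j))_{1\le j\le T}$. Since $M$ has no atoms, $|m|^2\le M[0,1]\max_jm_j\to0$ almost surely. Also $|m|\le M[0,1]$, which is integrable. Dominated convergence gives
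\begin{equation}\label{small}
\E|m|\to0,
\end{equation}
and it also shows that, for uniformly bounded random variables $Y_N$,
\begin{equation}\label{ui}
\E|Y_N|\to0\quad\Longrightarrow\quad\E\big[M[0,1]\,|Y_N|\big]\to0.
\end{equation}

\subsection{Preliminary results on resolvents}

Let $r_1,\dots,r_N\in\R^T$ be the rows of $X_N$, written as column vectors, and put $r=r_1$. Given $M$, the coordinates $r(j)$ are independent centered Gaussian variables with variances $m_j$. Set
\[
G=\Big(z-\frac1z\sum_{i\ge1}r_ir_i^t\Big)^{-1},\qquad H=\Big(z-\frac1z\sum_{i\ge2}r_ir_i^t\Big)^{-1},\qquad u=Hr .
\]
The matrix $G$ is the upper left $T\times T$ block of $G_N(z)$, and $H$ is the same block when the first row of $X_N$ is removed. Being diagonal blocks of resolvents of real symmetric matrices, both are symmetric and have norm at most $1/\eta$, and their quadratic forms have non-positive imaginary part on real vectors. Moreover $H$ is independent of $(r,M)$.

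The Schur complement and Sherman--Morrison formulas give
\begin{equation}\label{SM}
g:=G_N(z)_{T+1,T+1}=\frac1{z-r^tHr},\qquad G-H=g\,uu^t,\qquad Gr=zg\,u .
\end{equation}
In particular,
\begin{equation}\label{rank}
|\tr G-\tr H|\le|g|\,|u|^2=\|G-H\|\le2/\eta .
\end{equation}
Our unknown is the deterministic step function $K_N$ with values $K_{N,j}=\E[G_{jj}]$. It belongs to $\D$ and is bounded by $1/\eta$.

\subsection{Concentration of quadratic forms}

We use the Efron--Stein inequality in the following form \cite[Theorem 3.1]{BLM}: if $Z$ is a bounded function of independent variables $r_1,\dots,r_N$ and $Z_i$ is a bounded function of $(r_l)_{l\ne i}$, then $\E|Z-\E Z|^2\le\sum_i\E|Z-Z_i|^2$.

\begin{lemma}\label{lem:quad}
Uniformly over deterministic step functions $f$ with $|f|\le1$,
\[
\E\Big|\sum_jf_j\,r(j)u_j-M(fK_N)\Big|\to0 .
\]
\end{lemma}

\begin{proof}
Write $\E'$ for the conditional expectation given $(M,H)$. The symmetric matrix $P=(|H_{jl}|^2)_{j,l}$ has non-negative entries and row sums at most $\eta^{-2}$, so $\|P\|\le\eta^{-2}$. Wick's formula gives
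\begin{gather}
\E'\Big|\sum_jf_j\,r(j)u_j-\sum_jf_jm_jH_{jj}\Big|^2\le2\,m^tPm\le2\eta^{-2}|m|^2,\label{wick1}\\
\E'\sum_j|u_j|^4\le3\sum_j\big(\E'|u_j|^2\big)^2=3|Pm|^2\le3\eta^{-4}|m|^2.\label{wick2}
\end{gather}
By \eqref{wick1} and \eqref{small}, it remains to replace $H_{jj}$ by $K_{N,j}$ in the sum $\sum_jf_jm_jH_{jj}$. Consider
\[
\Delta=\sum_j|G_{jj}-H_{jj}|^2=|g|^2\sum_j|u_j|^4 .
\]
By \eqref{rank}, $\Delta\le|g|^2|u|^4\le4\eta^{-2}$. By \eqref{wick2}, $\E'\Delta\le3\eta^{-6}|m|^2$. The geometric mean of these two bounds gives $\E'\Delta\le4\eta^{-4}|m|$, so that $\E\Delta\to0$.

Since the rows are i.i.d., the Efron--Stein inequality gives $\sum_j\E|G_{jj}-K_{N,j}|^2\le N\,\E\Delta$. Hence $\sum_j\E|H_{jj}-K_{N,j}|^2\le2(N+1)\E\Delta$. As $m_j$ has mean $1/T$ and is independent of $H$,
\[
\E\sum_jm_j|H_{jj}-K_{N,j}|=\frac1T\sum_j\E|H_{jj}-K_{N,j}|\le\Big(\frac{2(N+1)}T\,\E\Delta\Big)^{1/2}\to0 .
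\]
Finally, $\sum_jf_jm_jK_{N,j}=M(fK_N)$.
\end{proof}

\subsection{The two approximate equations}

\begin{lemma}\label{lem:approx}
We have $\E|g-\Gamma(K_N)|\to0$ and $\|K_N-\Phi_TK_N\|_1\to0$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{lem:quad} with $f=1$, together with \eqref{SM} and \eqref{lip}.

For the second, let $f$ be a step function with $|f|\le1$. Multiply the identity $zG-I=z^{-1}\sum_iGr_ir_i^t$ by $\mathrm{diag}(f_j)/T$, and take the trace and the expectation. The $N$ rows contribute equally, and $Gr=zgu$, so
\[
\int_0^1f\,(zK_N-1)\,dx=\frac NT\,\E\Big[g\sum_jf_j\,r(j)u_j\Big].
\]
On the right, Lemma \ref{lem:quad} and the bound $|g|\le1/\eta$ allow us to replace the sum by $M(fK_N)$. Since $|M(fK_N)|\le M[0,1]/\eta$, the first claim and \eqref{ui} then allow us to replace $g$ by $\Gamma(K_N)$. Thus, uniformly in $f$,
\[
\int_0^1f\,(zK_N-1)\,dx=q\,\E\big[\Gamma(K_N)M(fK_N)\big]+o(1)=q\int_0^1fK_N\,\Pi_T\Psi K_N\,dx+o(1).
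\]
The last equality uses \eqref{palm} and the fact that $fK_N$ is a step function.

The residual $e_N=K_N(z-q\,\Pi_T\Psi K_N)-1$ is itself a step function, so taking the supremum over $f$ gives $\|e_N\|_1\to0$. To conclude, note that $K_N-\Phi_TK_N=e_N\,\Phi_TK_N$ and $|\Phi_TK_N|\le1/\eta$.
\end{proof}

\subsection{Uniqueness and stability of the solution}

\begin{lemma}\label{lem:contr}
Let $\rho=q/(q+\eta^2)<1$. For all $f,h\in\D$, $T\le\infty$ and $n\ge0$,
\begin{equation}\label{contr}
\sup_{x\in[0,1]}\big|\Phi_T^{n+1}f(x)-\Phi_T^{n+1}h(x)\big|\le2q\eta^{-3}\rho^n .
\end{equation}
Consequently $\Phi_\infty$ has exactly one fixed point $K$ in $\D$.
\end{lemma}

\begin{proof}
Call two points $a,b$ of the closed lower half-plane \emph{$d$-close} if $|a-b|\le d\sqrt{\Im a\,\Im b}$. By the Cauchy--Schwarz inequality, if two integrable functions are $d$-close at every point, then so are their integrals against a positive measure. Next, for $A=(z-a)^{-1}$ and $B=(z-b)^{-1}$,
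\[
\frac{|A-B|}{\sqrt{\Im A\,\Im B}}=\frac{|a-b|}{\sqrt{(\eta+|\Im a|)(\eta+|\Im b|)}} .
\]
Hence $A,B$ are $d$-close whenever $a,b$ are, and they are $\rho d$-close if in addition $|a|,|b|\le q/\eta$. Under this last condition alone, they are $2q\eta^{-2}$-close.

Now $\Phi_Tf(x)$ is obtained from $f$ by integrations against positive measures and two applications of $a\mapsto(z-a)^{-1}$, the second one at a point of modulus at most $q/\eta$. So $\Phi_Tf$ and $\Phi_Th$ are always $2q\eta^{-2}$-close at every point, and each further application of $\Phi_T$ multiplies the constant by $\rho$. All the iterates are bounded by $1/\eta$, and \eqref{contr} follows.

Taking for $h$ an iterate of $f$ shows that $\Phi_\infty^nf$ converges uniformly. Its limit is a fixed point by dominated convergence, and \eqref{contr} shows that there is no other.
\end{proof}

\begin{lemma}\label{lem:conv}
We have $\|K_N-K\|_1\to0$ and $\E[g]\to\E[\Gamma(K)]$.
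\end{lemma}

\begin{proof}
For $f,h\in\D$, \eqref{lip} and \eqref{palm} give
\begin{equation}\label{cont}
\begin{aligned}
\E|\Gamma(f)-\Gamma(h)|&\le\eta^{-2}\|f-h\|_1,\\
\|\Phi_Tf-\Phi_Th\|_1&\le q\eta^{-2}\,\E\big[M[0,1]\,|\Gamma(f)-\Gamma(h)|\big].
\end{aligned}
\end{equation}
By \eqref{ui}, $\|f_N-h_N\|_1\to0$ therefore implies $\|\Phi_Tf_N-\Phi_Th_N\|_1\to0$. By induction, any sequence $(f_N)$ in $\D$ with $\|f_N-\Phi_Tf_N\|_1\to0$ satisfies $\|f_N-\Phi_T^{n+1}f_N\|_1\to0$ for each fixed $n$.

This applies to $f_N=K_N$, by Lemma \ref{lem:approx}. It also applies to the constant sequence $f_N=K$, because $\|K-\Phi_TK\|_1\le q\eta^{-2}\|\Psi K-\Pi_T\Psi K\|_1\to0$. Hence \eqref{contr} gives $\limsup_N\|K_N-K\|_1\le2q\eta^{-3}\rho^n$ for every $n$, which proves the first claim. The second follows from Lemma \ref{lem:approx} and the first line of \eqref{cont}.
\end{proof}

\subsection{Proof of Theorem \ref{th:general}}\label{sec:end}

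Put $K_z=K$ and $\mu_z^2=\E[\Gamma(K)]$. By Lemma \ref{lem:contr}, this pair is the unique solution of \eqref{eq1} and \eqref{eq2gen} with $K_z\in\D$. The rows being exchangeable,
\[
\E[L^{1,z}_N(f)]=\frac1T\sum_jf\Big(\frac jT\Big)K_{N,j},\qquad\E[L^{2,z}_N(f)]=\E[g]\,\frac1N\sum_if\Big(\frac iN\Big),
\]
so Lemma \ref{lem:conv} gives item i) of Theorem \ref{th:L}.

The diagonal blocks of $G_N(z)$ are $z(z^2-X_N^tX_N)^{-1}$ and $z(z^2-R_N)^{-1}$. Since $X_N^tX_N$ and $R_N$ have the same non-zero eigenvalues,
\begin{equation}\label{traces}
\tr G=T\,L^{1,z}_N(1)=N\,L^{2,z}_N(1)+\frac{T-N}z .
\end{equation}
Dividing by $T$ and taking expectations gives item ii).

Let $\lambda_1,\dots,\lambda_N$ be the eigenvalues of $R_N$ and $\upsilon_N=\frac1{2N}\sum_i(\delta_{\sqrt{\lambda_i}}+\delta_{-\sqrt{\lambda_i}})$. The Stieltjes transform of $\upsilon_N$ is $L^{2,z}_N(1)$, and
\begin{equation}\label{meas}
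\mu_{B_N}=\frac{2N}{N+T}\upsilon_N+\frac{T-N}{N+T}\delta_0,\qquad\mu_{R_N}=\upsilon_N\circ(x^2)^{-1}.
\end{equation}
The measures $\E[\upsilon_N]$ have second moment $\E[\tr R_N]/N=1$, so they are tight. Their Stieltjes transforms converge to $\mu_z^2$. They therefore converge weakly to a probability measure $\upsilon$ with this Stieltjes transform, which gives item iii).

Finally, by \eqref{rank}, changing one row of $X_N$ changes $\tr G$ by at most $4/\eta$. The bounded differences inequality \cite[Theorem 6.2]{BLM} states that a real function $Z$ of $N$ independent variables, which changes by at most $c$ when one of them is changed, satisfies $\P(|Z-\E Z|>t)\le2e^{-2t^2/(Nc^2)}$. Apply it to the real and imaginary parts of $\tr G$, with $t=\delta N$ and any $\delta>0$. By \eqref{traces} and the Borel--Cantelli lemma, almost surely $L^{2,z}_N(1)\to\mu_z^2$ for all $z$ in a countable dense subset of the upper half-plane. Thus $\upsilon_N\to\upsilon$ weakly almost surely, and \eqref{meas} gives Theorem \ref{th:spec}.\qed

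\medskip
The same proof covers the discretized model of Section \ref{sec:LRW}, where $m_j=e^{2W(j/T)}/T$. There $\E[m_j]=1/T$, and $\E\sum_j|m_j-M(I_j)|\to0$ because $e^{2W}$ is stationary and continuous in $L^1$. So \eqref{small} still holds, and the identity in the last line of the proof of Lemma \ref{lem:quad} holds up to an error which tends to $0$ in $L^1$, uniformly in $f$. Nothing else changes.

\appendix

\section{Girsanov transform}

\begin{proof}[Proof of Proposition \ref{prop:root}]
i) By Theorem \ref{BM}, $\E[M(dt)]=dt$ and, for large $T$, $\E\sum_jM(I_j)^p=CT^{1-\zeta(p)}$, which tends to $0$. So $M$ has no atoms. For a bounded interval $J$, the positive martingale $M_\epsilon(J)$ converges almost surely to $M(J)$, which has the same mean. Hence $M_\epsilon(J)$ is the conditional expectation of $M(J)$ given the restriction of $\mu$ to $\{y\ge\epsilon\}$.

Weighting $\P$ by $e^{\omega_\epsilon(x)}=e^{\mu(A_\epsilon(x))}$ keeps the values of $\mu$ on disjoint sets independent, and turns the exponent into $\varphi(p-i)$ on $A_\epsilon(x)$. In other words, it gives the restriction of $\mu$ to $\{y\ge\epsilon\}$ the law of the restriction of $\mu^{[x]}$. Consider the sequences $\mathbf M=(M_{1/n})_{n\ge1}$ and $\mathbf M^{[x]}=(M^{[x]}_{1/n})_{n\ge1}$ of measures on $\R$. If $Y$ is a bounded measurable function of the first $n$ terms of a sequence, then
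\[
\E[Y(\mathbf M)M(J)]=\E[Y(\mathbf M)M_{1/n}(J)]=\int_J\E\big[Y(\mathbf M)e^{\omega_{1/n}(x)}\big]\,dx=\int_J\E\big[Y(\mathbf M^{[x]})\big]\,dx .
\]
By the monotone class theorem, the two extreme terms are equal for every bounded measurable function $Y$ of the whole sequence and every bounded Borel set $J$.

Take first for $Y$ the indicator that the sequence fails to converge vaguely to a Radon measure without atoms. The left side vanishes, so $\E[Y(\mathbf M^{[x]})]=0$ for almost every $x$. This probability does not depend on $x$, because $\mathbf M^{[x]}$ is in law a translate of $\mathbf M^{[0]}$. So $M^{[x]}$ exists and has no atoms for every $x$. Taking next for $Y$ a function of the limit gives \eqref{palm}.

ii) Here $\varphi(p-i)=\varphi(p)+i\gamma^2p$, so we may take $\mu^{[x]}=\mu+\gamma^2\theta(\cdot\cap A_0(x))$. By \eqref{cones},
\[
M^{[x]}_\epsilon(dt)=\Big(\frac\tau{|t-x|}\Big)_+^{\gamma^2}M_\epsilon(dt)\qquad\text{on }\{|t-x|\ge\epsilon\}.
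\]
In the limit, $M^{[x]}$ and $(\tau/|t-x|)_+^{\gamma^2}M(dt)$ agree on $\R\setminus\{x\}$. Neither of them charges $x$.
\end{proof}

We end by comparing \eqref{eq2gen} with \cite[Theorem 3.7]{ARV}. That statement involves $\kappa=\psi(2)<\infty$ and a noise $\bar\mu$ on $A_0(x)$, independent of $\mu$, with exponent
\[
\bar\varphi(p)=ip(\gamma^2-\kappa)+\int(e^{ipw}-1)(e^w-1)\,\nu(dw).
\]
Such a noise exists only when $(e^w-1)\nu(dw)$ is a positive measure, that is, when $\nu$ is carried by $(0,\infty)$; Proposition \ref{prop:root} has no such restriction. Suppose that this is the case. The equation of \cite{ARV} is \eqref{eq2gen} with $(\tau/|t-x|)_+^\kappa Q(dt)$ in place of $M^{[x]}$, where $Q$ is the limit of $e^{\bar\mu(A_\epsilon(t)\cap A_0(x))}M(dt)$.

The two measures have the same law. Indeed, $\psi(1)=0$ gives $\varphi(p-i)=\varphi(p)+i\kappa p+\bar\varphi(p)$, so we may take $\mu^{[x]}=\mu+\kappa\theta(\cdot\cap A_0(x))+\bar\mu$. On each side of $x$, the function $\bar\omega(t)=\bar\mu(A_0(t)\cap A_0(x))$ is a time-changed L\'evy process. It is thus locally bounded, with countably many discontinuities, which $M$ does not charge. By \eqref{cones}, on $\R\setminus\{x\}$ we get
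\[
Q=e^{\bar\omega}M,\qquad M^{[x]}(dt)=\Big(\frac\tau{|t-x|}\Big)_+^\kappa e^{\bar\omega(t)}M(dt).
\]
Finally $\bar\varphi(-i)=0$, so Fatou's lemma gives $\E[Q(dt)]\le dt$, and $Q$ does not charge $x$ either.

\end{document}
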